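\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newcommand{\gh}{\mathscr{H}}
\newcommand{\gr}{\mathscr{R}}
\newcommand{\gl}{\mathscr{L}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbs}{\mathbb{S}}
\newcommand{\bbl}{\mathbb{L}}
\newcommand{\bbx}{\mathbb{X}}
\newcommand{\bby}{\mathbb{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Stab}{\mathrm{Stab}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title[Finite derivation type and Sch\"utzenberger groups]{A parity proof that monoids do not inherit finite derivation type from their Sch\"utzenberger groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gray, Malheiro and Pride found a monoid with three $\gh$-classes which does not have finite derivation type, although each of its Sch\"utzenberger groups has a finite complete rewriting system. We give a short proof of their theorem by counting certain edges of the derivation graph modulo $2$. The proof works directly from the definition of finite derivation type, and needs no completion, critical peaks or group rings. The same count gives an example in which all the Sch\"utzenberger groups are free.
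\end{abstract}

\maketitle

\section{Introduction}

A finite complete rewriting system solves the word problem of the monoid it presents, so it is of interest to know which monoids have one. Squier, Otto and Kobayashi \cite{SOK} gave a necessary condition, called finite derivation type (FDT). Informally, it asks that finitely many identities between derivations should account for all the others. (Precise definitions are in Section~\ref{sec_prelims}.)

Many finiteness properties of a monoid with finitely many left and right ideals are controlled by its Sch\"utzenberger groups. Ru\v{s}kuc \cite{Ruskuc} showed that such a monoid is finitely presented exactly when these groups are. If the monoid is also regular, then by work of Gray and Malheiro it inherits from these groups both FDT \cite{GM} and the existence of a finite complete rewriting system \cite{GM2}. Without regularity FDT still passes from the monoid to the groups \cite{GMP2}, but Gray, Malheiro and Pride discovered that neither property need pass from the groups to the monoid. The purpose of this article is to give a simpler proof of their result.

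\begin{thm}[{\cite[Theorem~1]{GMP}}]
\label{thm_main}
Let $A=\{a,a^{-1},b,b^{-1}\}$, and let $M$ be the monoid with generators $A\cup\{h\}$ and defining relations
\begin{align*}
& xx^{-1}=1 && (x\in A),\\
& xh=hx,\quad hxy=hyx && (x,y\in A),\\
& h^2y=h^2 && (y\in A\cup\{h\}).
\end{align*}
\begin{enumerate}[{\normalfont (i)}]
\item There are exactly three $\gh$-classes in $M$. Their Sch\"utzenberger groups are the free group of rank two, the free abelian group of rank two and the trivial group. Each of these groups has a finite complete rewriting system, and hence has $\mathrm{FDT}$.
\item $M$ does not have $\mathrm{FDT}$, and hence no finite complete rewriting system presents $M$.
\end{enumerate}
\end{thm}

Part (i) is routine, and the substance of the theorem is part (ii). Some comments on its proof and on its sources are in order.

\medskip

\noindent $\bullet$ The proof in \cite{GMP}, which is the only earlier one we know, completes the presentation to an infinite rewriting system and resolves the critical peaks to obtain an infinite homotopy base. It then maps seven families of circuits into the group ring of a free group, identifies the right ideal they generate, and appeals to a theorem on subgroups of free groups. None of these steps is needed here. We attach two bits to each word, and count the edges that change the first bit while the second equals $1$.

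\medskip

\noindent $\bullet$ Several ingredients are borrowed. Testing homotopy with an additive function on paths is a standard method, and is the one used in \cite{GMP}. The square in Lemma~\ref{lem_square} is an instance of the circuit (CT7) of that paper. Our two bits are coefficients of a Fox derivative \cite{Fox} reduced modulo $2$, or equivalently two lamps of the lamplighter group $(\Z/2\Z)\wr\Z$, and a similar derivative appears in \cite{GMP}. What we add is the count built from two distant bits, whose invariance can be checked without knowing any homotopy base.

\medskip

\noindent $\bullet$ The only results quoted in the proof are the two basic facts about FDT recorded in Theorem~\ref{thm_SOK}.

\medskip

Section~\ref{sec_prelims} fixes the terminology, Section~\ref{sec_proof} contains the proof of Theorem~\ref{thm_main}, and Section~\ref{sec_applications} applies the same argument to other presentations.

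\section{Preliminaries}
\label{sec_prelims}

\subsection*{Derivation graphs, homotopy bases, and finite derivation type}

Let $\langle B\mid Q\rangle$ be a monoid presentation. Its \emph{derivation graph} $\Gamma$ has the words of $B^*$ as vertices. For each relation $u=v$ in $Q$ and all $\alpha,\beta\in B^*$ there is an edge from $\alpha u\beta$ to $\alpha v\beta$, together with an inverse edge. A path $\bbp$ starts at $\iota\bbp$ and ends at $\tau\bbp$, its reverse is $\bbp^{-1}$, and $\bbp\circ\bbq$ means $\bbp$ followed by $\bbq$. Multiplying $\bbp$ throughout by $\alpha$ on the left and $\beta$ on the right gives a path $\alpha\cdot\bbp\cdot\beta$. Paths with the same start and the same end are \emph{parallel}, written $\bbp\parallel\bbq$.

A \emph{homotopy relation} is an equivalence relation $\sim$ on paths which relates only parallel paths and has the following properties.
\begin{enumerate}[(H1)]
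\item $(\bbe_1\cdot\iota\bbe_2)\circ(\tau\bbe_1\cdot\bbe_2)\sim(\iota\bbe_1\cdot\bbe_2)\circ(\bbe_1\cdot\tau\bbe_2)$ for all edges $\bbe_1,\bbe_2$.
\item If $\bbp\sim\bbq$, then $\alpha\cdot\bbp\cdot\beta\sim\alpha\cdot\bbq\cdot\beta$ for all $\alpha,\beta\in B^*$.
\item If $\bbp\sim\bbq$, then $\bbr\circ\bbp\circ\bbs\sim\bbr\circ\bbq\circ\bbs$ whenever these are defined.
\item $\bbp\circ\bbp^{-1}$ is related to the empty path at $\iota\bbp$.
\end{enumerate}
A set $C$ of pairs of parallel paths is a \emph{homotopy base} if the only homotopy relation containing $C$ is $\parallel$ itself. A finite presentation has \emph{finite derivation type} if it has a finite homotopy base, and a monoid has FDT if one of its finite presentations does.

A rewriting system is \emph{complete} if it is noetherian and confluent. A noetherian system in which distinct irreducible words represent distinct elements is complete, since any two descendants of a word then reduce to the same irreducible word.

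\begin{thm}[{\cite[Theorems~4.3 and~5.3]{SOK}}]
\label{thm_SOK}
If one finite presentation of a monoid has $\mathrm{FDT}$, then all of its finite presentations do. A monoid presented by a finite complete rewriting system has $\mathrm{FDT}$.
\end{thm}

\subsection*{Green's relations and Sch\"utzenberger groups}

Elements $s,t$ of a monoid $S$ are \emph{$\gh$-related} if $sS=tS$ and $Ss=St$. For an $\gh$-class $H$, put $\Stab(H)=\{s\in S: Hs=H\}$. The \emph{Sch\"utzenberger group} of $H$ is the quotient of $\Stab(H)$ in which $s$ and $t$ are identified when $zs=zt$. Here $z$ is any fixed element of $H$, and the choice makes no difference; see \cite{Lallement}.

\section{Proof of Theorem~\ref{thm_main}}
\label{sec_proof}

Put $B=A\cup\{h\}$, let $Q$ be the set of relations in Theorem~\ref{thm_main}, and let $\Gamma$ be the derivation graph of $\langle B\mid Q\rangle$. For $w\in B^*$, let $d(w)$ be the exponent sum of $a$ in $w$. Inspection of $Q$ shows the following.
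\begin{enumerate}[(P1)]
\item In each relation, either both sides contain $h$ at least twice, or the two sides have the same number of letters $h$ and the same value of $d$.
\item Each relation not involving $h$ has the form $xx^{-1}=1$ with $x\in A$.
\end{enumerate}
By (P1), if one vertex of a path contains $h$ at most once, then all its vertices have the same number of letters $h$ and the same value of $d$.

We first describe the structure of $M$. Write $F$ for the free group on $\{a,b\}$.

\begin{prop}
\label{prop_structure}
The $\gh$-classes of $M$ are $F$, $H=\{ha^ib^j: i,j\in\Z\}$ and $\{h^2\}$. Their Sch\"utzenberger groups are $F$, $\Z^2$ and the trivial group, respectively, and each of these has a finite complete rewriting system.
\end{prop}

\begin{proof}
Sort words according to whether they contain $h$ zero times, once, or at least twice. By (P1), words of different kinds are different in $M$. Only the relations $xx^{-1}=1$ apply to words of the first kind, so these form a copy of $F$. In a word of the second kind, $h$ can be moved to any position, so any two adjacent letters from $A$ can be exchanged. Such a word therefore equals some $ha^ib^j$. The pair $(i,j)$ is unique, because the relations that apply preserve both exponent sums. A word of the third kind equals $h^2w$ for some $w$, and so equals $h^2$.

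Thus $M$ is the disjoint union of $F$, $H=hF$ and $\{h^2\}$, where $h$ is central and $h^2$ is a zero. For $s$ in these three sets, $sM=Ms$ equals $M$, $H\cup\{h^2\}$ and $\{h^2\}$, respectively. So the three sets are the $\gh$-classes, and $M$ has just three non-empty left ideals and three non-empty right ideals.

We have $\Stab(F)=\Stab(H)=F$, since an element outside $F$ moves each of $F$ and $H$ off itself. Taking $z=1$ shows that the Sch\"utzenberger group of $F$ is $F$. For $s,t\in F$ we have $hs=ht$ exactly when $s$ and $t$ have the same exponent sums, so the group of $H$ is $\Z^2$. The group of $\{h^2\}$ is trivial.

The trivial group is presented by the empty system. For $F$ take the rules $xx^{-1}\to1$ $(x\in A)$, and for $\Z^2$ add the rules $b^\delta a^\epsilon\to a^\epsilon b^\delta$ $(\delta,\epsilon=\pm1)$. All these rules decrease the length-lexicographic order with $a<a^{-1}<b<b^{-1}$. The irreducible words are the reduced words in the first case and the words $a^ib^j$ in the second, and they represent distinct elements. Hence the systems are complete.
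\end{proof}

Together with Theorem~\ref{thm_SOK}, this proves Theorem~\ref{thm_main}(i).

\subsection*{Outline of the proof of Theorem~\ref{thm_main}(ii)}

For each $n\geq2$ we construct a homotopy relation $\approx_n$ (Lemma~\ref{lem_homotopy}). It relates any two parallel paths whose vertices have length at most $n/2$ (Lemma~\ref{lem_short}), but it does not relate all parallel paths (Lemma~\ref{lem_square}). So no finite set can be a homotopy base.

\subsection*{Counting marked edges}

The \emph{level} of an occurrence of a letter in a word is the value of $d$ on the prefix preceding it. For $k\in\Z$ and $w\in B^*$, define
\[
p_k(w)=\text{the number of letters $b^{\pm1}$ of level $k$ in $w$, modulo $2$.}
\]
Directly from the definition,
\begin{equation}
\label{eq_product}
p_k(uv)=p_k(u)+p_{k-d(u)}(v).
\end{equation}
Cancelling a factor $xx^{-1}$ leaves the levels of the other letters unchanged, and if $x=b^{\pm1}$ it removes two letters of the same level. So, by (P2), \emph{applying a relation not involving $h$ changes no $p_k$}.

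Fix $n\geq2$, and call $(p_0(w),p_n(w))$ the \emph{state} of $w$. An edge of $\Gamma$ is \emph{marked} if its ends contain $h$ exactly once and have states $(0,1)$ and $(1,1)$, in either order. Let $\mu(\bbp)$ be the number of marked edges in a path $\bbp$, counted with multiplicity, modulo $2$. Then
\begin{equation}
\label{eq_additive}
\mu(\bbp\circ\bbq)=\mu(\bbp)+\mu(\bbq),\qquad \mu(\bbp^{-1})=\mu(\bbp).
\end{equation}
Write $\bbp\approx_n\bbq$ if $\bbp\parallel\bbq$ and
\[
\mu(\alpha\cdot\bbp\cdot\beta)=\mu(\alpha\cdot\bbq\cdot\beta)\quad\text{for all }\alpha,\beta\in B^*.
\]

\begin{lem}
\label{lem_homotopy}
The relation $\approx_n$ is a homotopy relation.
\end{lem}

\begin{proof}
It is an equivalence relation satisfying (H2) by definition, and (H3) and (H4) follow from \eqref{eq_additive}. For (H1) we can absorb $\alpha$ into $\bbe_1$ and $\beta$ into $\bbe_2$. It is then enough to show that an even number of the edges
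\[
\bbe_1\cdot\iota\bbe_2,\qquad \bbe_1\cdot\tau\bbe_2,\qquad \iota\bbe_1\cdot\bbe_2,\qquad \tau\bbe_1\cdot\bbe_2
\]
are marked. These are the four sides of a square. We may assume that its corners contain $h$ exactly once, since otherwise no side is marked. Then one of $\iota\bbe_1$, $\iota\bbe_2$ contains no $h$, so one of $\bbe_1$, $\bbe_2$ applies a relation not involving $h$. The two opposite sides that apply this relation preserve the state, and so are unmarked. It follows that the other two sides have the same initial state and the same terminal state, so both or neither are marked.
\end{proof}

\subsection*{Paths through short words}

\begin{lem}
\label{lem_short}
If $\bbp\parallel\bbq$ and all vertices of $\bbp$ and $\bbq$ have length at most $n/2$, then $\bbp\approx_n\bbq$.
\end{lem}

\begin{proof}
Let $\bbl$ be the closed path $\bbp\circ\bbq^{-1}$, and let $\alpha,\beta\in B^*$. By \eqref{eq_additive} we must show that $\mu(\alpha\cdot\bbl\cdot\beta)=0$. As before, we may assume that the vertices of $\alpha\cdot\bbl\cdot\beta$ contain $h$ exactly once. Then $d$ takes the same value $e$ on all vertices $w$ of $\bbl$, and \eqref{eq_product} gives
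\[
p_k(\alpha w\beta)=p_k(\alpha)+p_{k-d(\alpha)}(w)+p_{k-d(\alpha)-e}(\beta).
\]
Only the middle term depends on $w$. It vanishes if $|k-d(\alpha)|\geq n/2$, because every level in $w$ has absolute value less than $n/2$. This inequality holds for at least one of $k=0$ and $k=n$. Hence $p_0$ or $p_n$ is constant along $\alpha\cdot\bbl\cdot\beta$.

If $p_0$ is constant, or $p_n$ is constantly $0$, then no edge is marked. If $p_n$ is constantly $1$, then the marked edges are exactly those that change $p_0$, and a closed path has an even number of these.
\end{proof}

\subsection*{A square with one marked edge}

\begin{lem}
\label{lem_square}
There are parallel paths in $\Gamma$ that are not related by $\approx_n$.
\end{lem}

\begin{proof}
For $u,v\in\{ab,ba\}$ put $w(u,v)=h\,u\,a^{n-1}v$. The letter $b$ of $u$ has level $0$ if $u=ba$, and level $1$ otherwise. The letter $b$ of $v$ has level $n$ if $v=ba$, and level $n+1$ otherwise. Since $n\geq2$, the four words on the left below have the states shown on the right.
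\[
\begin{array}{ccc}
w(ab,ab) & \xrightarrow{\ \bbx_{ab}\ } & w(ba,ab)\\[3pt]
{\scriptstyle\bby_{ab}}\big\downarrow & & \big\downarrow{\scriptstyle\bby_{ba}}\\[3pt]
w(ab,ba) & \xrightarrow{\ \bbx_{ba}\ } & w(ba,ba)
\end{array}
\qquad\qquad
\begin{array}{ccc}
(0,0) & \longrightarrow & (1,0)\\[3pt]
\big\downarrow & & \big\downarrow\\[3pt]
(0,1) & \longrightarrow & (1,1)
\end{array}
\]
Here $\bbx_v$ is the single edge that applies $hab=hba$ at the start of the word. The path $\bby_u$ moves $h$ to the right past $ua^{n-1}$, applies $hab=hba$, and moves $h$ back.

Moving $h$ does not change the state, so $p_0$ is constant along each $\bby_u$, and these paths have no marked edges. The edge $\bbx_{ba}$ is marked and $\bbx_{ab}$ is not. Therefore the parallel paths $\bbx_{ab}\circ\bby_{ba}$ and $\bby_{ab}\circ\bbx_{ba}$ have $\mu=0$ and $\mu=1$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}(ii)]
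Let $C$ be a finite set of pairs of parallel paths. Choose $n\geq2$ so that all vertices of these paths have length at most $n/2$. By Lemmas~\ref{lem_homotopy} and~\ref{lem_short}, $\approx_n$ is a homotopy relation containing $C$. By Lemma~\ref{lem_square} it differs from $\parallel$, so $C$ is not a homotopy base. Thus $\langle B\mid Q\rangle$ does not have FDT. By Theorem~\ref{thm_SOK}, $M$ has neither FDT nor a finite complete rewriting system.
\end{proof}

\section{Applications}
\label{sec_applications}

Theorem~\ref{thm_main} is used in \cite[Section~4]{GMP} to show that FDT is preserved neither by isometries of Cayley graphs nor by extensions of finite Green index. Those deductions can be combined unchanged with the proof above. The proof also covers other presentations.

\begin{thm}
\label{thm_general}
Let $\{a,b,h\}\subseteq B'\subseteq B$, and let $Q'$ be a finite set of relations over $B'$ that satisfies {\normalfont (P1)} and {\normalfont (P2)} and includes $ah=ha$, $bh=hb$ and $hab=hba$. Then the monoid $\langle B'\mid Q'\rangle$ does not have $\mathrm{FDT}$.
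\end{thm}

\begin{proof}
Lemmas~\ref{lem_homotopy} and~\ref{lem_short} use only (P1) and (P2), and the paths in Lemma~\ref{lem_square} use only the three stated relations. So the proof of Theorem~\ref{thm_main}(ii) applies word for word.
\end{proof}

Condition (P1) cannot be dropped. Replacing the relations $h^2y=h^2$ of $M$ by $h^2=h$ gives a regular monoid which is the union of the two groups $F$ and $\Z^2$, and this has FDT by \cite[Theorem~2]{GM}.

\subsection*{Free Sch\"utzenberger groups}

\begin{cor}
Let $M'$ be obtained from $M$ by adding the relation $hb=h$. Then $M'$ has exactly three $\gh$-classes, whose Sch\"utzenberger groups are free of ranks $2$, $1$ and $0$, and $M'$ does not have $\mathrm{FDT}$.
\end{cor}

\begin{proof}
The new relation satisfies (P1), so Theorem~\ref{thm_general} applies. Each word $w$ containing $h$ exactly once now equals $ha^{d(w)}$, and the elements $ha^i$ are distinct by (P1). The proof of Proposition~\ref{prop_structure} therefore gives the $\gh$-classes $F$, $\{ha^i:i\in\Z\}$ and $\{h^2\}$, with groups $F$, $\Z$ and the trivial group.
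\end{proof}

\subsection*{Multihomogeneous monoids}

A presentation is \emph{multihomogeneous} if every relation preserves the number of occurrences of each letter. Cain, Gray and Malheiro \cite{CGM} constructed a monoid without FDT whose relations preserve length, and obtained multihomogeneous examples by an encoding technique. The smallest case of Theorem~\ref{thm_general} gives a related example directly.

\begin{cor}
The multihomogeneous monoid
\[
\langle\, a,b,h\mid ah=ha,\ bh=hb,\ hab=hba\,\rangle
\]
does not have $\mathrm{FDT}$. \qed
\end{cor}

\begin{thebibliography}{9}

\bibitem{CGM}
A.~J. Cain, R.~D. Gray and A.~Malheiro.
On finite complete rewriting systems, finite derivation type, and automaticity for homogeneous monoids.
arXiv:1407.7428.

\bibitem{Fox}
R.~H. Fox.
Free differential calculus. I. Derivation in the free group ring.
\emph{Ann. of Math. (2)}, 57:547--560, 1953.

\bibitem{GM2}
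R.~Gray and A.~Malheiro.
Finite complete rewriting systems for regular semigroups.
arXiv:1005.2972.

\bibitem{GM}
R.~Gray and A.~Malheiro.
Homotopy bases and finite derivation type for subgroups of monoids.
arXiv:0912.1284.

\bibitem{GMP}
R.~Gray, A.~Malheiro and S.~J. Pride.
On properties not inherited by monoids from their Sch\"utzenberger groups.
\emph{Inform. and Comput.}, 209(7):1120--1134, 2011. arXiv:1012.2049.

\bibitem{GMP2}
R.~Gray, A.~Malheiro and S.~J. Pride.
Homotopy bases and finite derivation type for Sch\"utzenberger groups of monoids.
arXiv:1112.1634.

\bibitem{Lallement}
G.~Lallement.
\emph{Semigroups and Combinatorial Applications}.
Wiley, New York, 1979.

\bibitem{Ruskuc}
N.~Ru\v{s}kuc.
On finite presentability of monoids and their Sch\"utzenberger groups.
\emph{Pacific J. Math.}, 195(2):487--509, 2000.

\bibitem{SOK}
C.~C. Squier, F.~Otto and Y.~Kobayashi.
A finiteness condition for rewriting systems.
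\emph{Theoret. Comput. Sci.}, 131(2):271--294, 1994.

\end{thebibliography}

\end{document}
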